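# Local Times and Level Sets of Zygmund Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous function lies in the Zygmund class $\Lambda^*$ if its second differences of step $h$ are $O(h)$, and in $\lambda^*$ if they are $o(h)$. By a theorem of Anderson and Pitt, a function in $\lambda^*$ that is differentiable almost nowhere has a singular occupation measure. We show that this fails in $\Lambda^*$. We construct an explicit nowhere differentiable Zygmund function that preserves Lebesgue measure. Almost every level set of this function is infinite, although the function is one to one on a set of full measure. We then prove that singularity does hold, and that almost every level set is finite, whenever the variance of the slopes grows without bound at a rate that is comparable from place to place. No symmetry or self-similarity is assumed. In particular, almost every level set is finite for every Hadamard lacunary series in $\Lambda^*$, for every Takagi or Delange series with bounded coefficients, and for the sum of such a series and any Lipschitz function.

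## 1. Introduction

Let $f\colon[0,1]\to\mathbb R$ be continuous. Its level sets and its occupation measure are
$$L(y)=\{x\in[0,1]:f(x)=y\},\qquad \mu_f(H)=|f^{-1}(H)|,$$
where $|\cdot|$ is Lebesgue outer measure. We write $\mu_f'$ for the density of the absolutely continuous part of $\mu_f$. The function has a *local time* if $\mu_f$ is absolutely continuous. It belongs to the Zygmund class $\Lambda^*$ if
$$|f(x+h)+f(x-h)-2f(x)|\le Ch \tag{1.1}$$
for all admissible $x$ and $h>0$, and to the small Zygmund class $\lambda^*$ if the left side is uniformly $o(h)$. "Differentiable" always refers to a finite derivative.

This paper answers two questions. Is the occupation measure of a nowhere differentiable Zygmund function singular? Is almost every level set of a Zygmund function finite? Both answers are negative in general, and both are positive for a class of functions that contains all lacunary series in $\Lambda^*$.

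The questions arise from the work of Anderson and Pitt [5]. They proved that almost every level set is countable for a large class of functions of Zygmund type (see [3, Section 6.1]). They also proved that $\mu_f$ is singular if $f\in\lambda^*$ is differentiable almost nowhere. Anderson, Housworth, and Pitt [4] obtained a version of the second result for analytic functions, again in $\lambda^*$.

Outside $\lambda^*$, the results known to us concern special series. Buczolich proved that the occupation measure is singular and almost every level set is finite for Takagi's function [8], and for $\sum_n2^{-n}\sin(2\pi2^nx)+cx$ with any real $c$ [9]; see his survey [10]. Allaart proved the finiteness for the signed Takagi functions [1] and both statements for the Takagi–van der Waerden functions [2]. Zhu [17] proved both for the Delange function of every base.

Our first theorem shows that these results have no extension to all of $\Lambda^*$.

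**Theorem 1.1.** *There is a continuous function $\Psi\colon[0,1]\to[0,1]$ with the following properties.*

*(a) The even extension of $\Psi$ with period $2$ satisfies (1.1) on $\mathbb R$ and is differentiable at no point.*

*(b) We have $|\Psi^{-1}(H)|=|H|$ for every Borel set $H\subseteq[0,1]$. Thus $\Psi$ has a local time, equal to $1$ on $[0,1]$.*

*(c) The level set of $\Psi$ at almost every height in $[0,1]$ is infinite.*

*(d) The function $\Psi$ is one to one on a set of full measure.*

Nowhere differentiable maps that preserve Lebesgue measure are well known; see [6], [7], and their references. What is new in Theorem 1.1 is the smoothness, and it is best possible. By the theorem of Anderson and Pitt, $O(h)$ cannot be replaced by $o(h)$.

The positive results hold in a class larger than $\Lambda^*$. Fix an integer $q\ge2$. The *$q$-adic intervals of level $n$* are the intervals $[jq^{-n},(j+1)q^{-n}]\subseteq[0,1]$. The *children* of such an interval are its $q$ subintervals of level $n+1$. The *slope* of an interval $I=[u,u']$ is
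$$s(I)=\frac{f(u')-f(u)}{u'-u}.$$
Let $S_n(x)$ be the slope of the interval of level $n$ that contains $x$. This is defined outside a countable set, and $(S_n)$ is a martingale. We write $f\in\Lambda_q^*$ if $f$ is continuous and the increments $S_{n+1}-S_n$ are uniformly bounded. By (1.1), the slopes of adjacent children differ by at most $C$, so $\Lambda^*\subseteq\Lambda_q^*$.

For $I$ of level $n$ and $m\ge n$, put
$$V_m(I)=\frac1{|I|}\int_I(S_m-S_n)^2\,dx .$$
We call $f\in\Lambda^*_q$ *homogeneous* if there is a constant $C_0\ge1$ such that
$$V_m(I)\le C_0\bigl(V_m(J)+1\bigr) \tag{1.2}$$
whenever $I$ and $J$ have the same level $n\le m$. This condition compares different places at the same scales. It puts no restriction on how the oscillation varies from one scale to another.

**Theorem 1.2.** *Let $f\in\Lambda_q^*$ be homogeneous. Then $L(y)$ is finite for almost every $y$. Moreover, exactly one of the following holds.*

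*(i) The function $f$ is absolutely continuous and $f'\in L^2$.*

*(ii) The function $f$ is differentiable almost nowhere, $\mu_f$ is singular, and $L(f(x))$ is infinite for almost every $x$.*

Let $\tau_q$ be the continuous function of period $1$ that vanishes at $0$ and has slope $q-1-2k$ on $[k/q,(k+1)/q]$ for $0\le k<q$. The Delange function is $\sum_nq^{-n}\tau_q(q^nx)$, which is Takagi's function for $q=2$. For an interval $I$, let $\beta_f(I)=|I|^{-1}\inf_\alpha\sup_I|f-\alpha|$, where $\alpha$ runs through the affine functions.

**Corollary 1.3.** *Let $g$ be a Lipschitz function, let $(a_k)$ be a bounded real sequence, and let $f$ be one of the following:*

*(a) $f(x)=\sum_{k\ge0}a_k\omega_k^{-1}\cos(\omega_kx+\varphi_k)$, where $\omega_k>0$, $\inf_k\omega_{k+1}/\omega_k>1$, and $\varphi_k\in\mathbb R$;*

*(b) $f(x)=\sum_{k\ge0}a_kq^{-k}\tau_q(q^kx)$;*

*(c) a function in $\Lambda_q^*$ with $\inf_I\beta_f(I)>0$, where $I$ runs through the $q$-adic intervals.*

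*Then almost every level set of $f+g$ is finite. The occupation measure of $f+g$ is singular in case (c), and also in cases (a) and (b) if $\sum a_k^2=\infty$.*

The corollary contains the finiteness and singularity results of [1], [8], [9], and [17] quoted above. It shows, for example, that every Lipschitz graph, and in particular every nonvertical line, meets the graph of Takagi's function in a finite set after almost every vertical translation. Geman and Horowitz [12] asked which Fourier series have a local time. By case (a), a lacunary series in $\Lambda^*$ has none unless it is absolutely continuous. The lower bound in (c) cannot be weakened to $c/\log(2/|I|)$, because $\Psi$ satisfies such a bound (Proposition 3.5).

The two questions above are linked by the following criterion.

**Theorem 1.4.** *Let $f\in\Lambda_q^*$, and let $Y$ be the set of heights $y$ for which $L(y)$ is infinite.*

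*(a) We have $\mu_f'(y)>0$ for almost every $y\in Y$.*

*(b) If $f$ is differentiable almost nowhere, then $f(x)\in Y$ for almost every $x$, and $Y$ differs from $\{\mu_f'>0\}$ by a null set.*

*(c) We have $|Y|\le3\limsup_{n\to\infty}\|S_{n+1}-S_n\|_\infty$.*

For perturbed Weierstrass–Cellerier functions, Buczolich showed that singularity implies finiteness of almost every level set [10, Theorem 4.23]. Part (a) extends this implication to $\Lambda_q^*$. Parts (b) and (c) together recover the theorem of Anderson and Pitt on $\lambda^*$. As far as we know, Theorems 1.1 and 1.2 are new.

The function $\Psi$ is built by subdividing its range. Over a short interval of heights the graph has several branches, and the reciprocals of their absolute slopes add up to $1$. The branches trade these weights in a fair game, slowly enough for (1.1) to hold. A branch that has collected most of the weight has bounded slope, so it can be folded into three at bounded cost. The fold is the window perturbation used for measure preserving maps [7]. Deriving (1.1) from a bound on the slopes of neighboring intervals follows Kahane [13].

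For Theorem 1.2 we follow a part of the graph through $k$ successive folds. Each fold leaves another branch behind at the same height. By homogeneity, a branch left behind $t$ folds ago has slope $O(t)$ at most of the relevant heights. The occupation density is then at least a constant times $\sum_{t\le k}1/t$, and the divergence of this series rules out an absolutely continuous part. The monotone stopped function in Section 2 is adapted from Lagarias and Maddock [14] and Allaart [1].

Theorem 1.4 is proved in Section 2, Theorem 1.1 in Section 3, Theorem 1.2 in Section 4, and Corollary 1.3 in Section 5. Section 6 lists open questions.

## 2. Flat intervals and infinite level sets

In this section $f\in\Lambda_q^*$, and $I$ and $J$ denote $q$-adic intervals. After multiplying $f$ by a constant, we may assume that it is *normalized*, that is, $|S_{n+1}-S_n|\le1$ for all $n$.

Let $f_n$ be the linear interpolant of $f$ at the multiples of $q^{-n}$. On an interval of level $n$, the function $f_{n+1}-f_n$ vanishes at the endpoints and has slopes of absolute value at most $1$. Hence $|f_{n+1}-f_n|\le q^{-n}/2$, and
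$$|f-f_n|\le q^{-n},\qquad |f(I)|\le(|s(I)|+2)\,|I|. \tag{2.1}$$

We use two standard facts on martingales.

**Theorem 2.1** ([11, Section 4.3]). *(a) Almost surely, a martingale with bounded increments either has a finite limit or has upper limit $+\infty$ and lower limit $-\infty$.*

*(b) Let $A_n\in\mathcal F_n$, where $(\mathcal F_n)$ is a filtration. Almost surely, infinitely many $A_n$ occur if and only if $\sum_n\mathbb P(A_{n+1}\mid\mathcal F_n)=\infty$.*

**Definition 2.2.** An interval $I$ is *flat* if $|s(I)|\le1$. Let $E$ be the set of points that lie in infinitely many flat intervals. For a family $\mathcal J$ of nonoverlapping $q$-adic intervals, the *stopped function* $f_{\mathcal J}$ is obtained by replacing $f$ by its chord on each member of $\mathcal J$.

By (2.1), $|f-f_{\mathcal J}|\le|J|$ on each $J\in\mathcal J$, so $f_{\mathcal J}$ is continuous. Its slope on $I$ is $s(J)$ if $I\subseteq J\in\mathcal J$, and it is $s(I)$ if $I$ lies in no member of $\mathcal J$.

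**Lemma 2.3.** *The function $f$ is differentiable at almost every point at which $(S_n)$ is bounded.*

*Proof.* Let $K\ge|S_0|$ be an integer. Let $\mathcal J$ consist of the maximal intervals with $|s(J)|>K$, and let $A$ be the complement of their union. All $q$-adic slopes of $f_{\mathcal J}$ have absolute value at most $K+1$, so $f_{\mathcal J}$ is Lipschitz.

Let $x\in A$ be a density point of $A$ at which $f_{\mathcal J}$ is differentiable. If $z\in J\in\mathcal J$ and $z\to x$, then $|J|=o(|z-x|)$, because $J$ does not meet $A$. Thus $f(z)-f_{\mathcal J}(z)=o(|z-x|)$, and $f$ is differentiable at $x$. Taking the union over $K$ proves the lemma. ∎

**Lemma 2.4.** *For every $A\subseteq E$ we have $|f(A)|\le3|A|$.*

*Proof.* Let $U\supseteq A$ be open. The maximal flat intervals contained in $U$ cover $A$ and do not overlap. By (2.1), $|f(A)|\le3|U|$. ∎

**Proposition 2.5.** *For almost every $y\notin f(E)$, the set $L(y)$ is finite.*

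*Proof.* Let $\mathcal J(I)$ be the family of the maximal flat intervals properly contained in $I$. By (2.1), $\sum_{J\in\mathcal J(I)}|f(J)|\le3|I|$. By the Borel–Cantelli lemma, almost every $y$ has the property that, for every $I$, only finitely many $J\in\mathcal J(I)$ satisfy $y\in f(J)$. Fix such a $y$ outside $f(E)$.

Form a tree with root $[0,1]$ in which the successors of $I$ are the intervals $J\in\mathcal J(I)$ with $y\in f(J)$. Every flat interval whose image contains $y$ is a vertex, and every vertex has finitely many successors. An infinite branch would shrink to a point $x\in E$ with $f(x)=y$. By König's lemma, the tree is therefore finite. Choose $N$ such that no flat interval of level at least $N$ has $y$ in its image.

Let $I$ have level $N$, and suppose that $y\in f(I)$. Then $I$ is not flat, say $s(I)>1$. Slopes change by at most $1$ from an interval to a child. Hence the members of $\mathcal J=\mathcal J(I)$ have positive slopes, and so do all subintervals of $I$ that lie in no member. Thus $f_{\mathcal J}$ is strictly increasing on $I$. The points of $L(y)\cap I$ lie outside the members of $\mathcal J$, where $f=f_{\mathcal J}$, so there is at most one of them. It follows that $\#L(y)\le q^N$. ∎

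*Proof of Theorem 1.4.* The heights with $\#L(y)\ge r$ form the union of the compact sets $f(I_1)\cap\dots\cap f(I_r)$ over all choices of $r$ disjoint $q$-adic intervals. Hence $Y$ is a Borel set. In (a) and (b) we may assume that $f$ is normalized.

(a) There is a Borel set $N$ with $\mu_f(N)=0$ that contains almost every $y$ with $\mu_f'(y)=0$. By Lemma 2.4, the set $N\cap f(E)=f(E\cap f^{-1}(N))$ is null. By Proposition 2.5, so is $N\cap Y$.

(b) By Lemma 2.3 and Theorem 2.1(a), $S_n(x)$ changes sign infinitely often for almost every $x$. Let $x$ be such a point that is neither a $q$-adic rational nor a strict local extremum; this excludes only countably many points. If $x$ were isolated in its level set, then $f-f(x)$ would have constant and opposite signs on the two sides of $x$. The sign of $S_n(x)$ would then be eventually constant. Hence $f(x)\in Y$. Thus $\mu_f(\mathbb R\setminus Y)=0$, and $\mu'_f=0$ almost everywhere outside $Y$. Together with (a), this proves (b).

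(c) For normalized $f$, Proposition 2.5 and Lemma 2.4 give $|Y|\le3$. In general, let $B>0$ and $N$ satisfy $|S_{n+1}-S_n|\le B$ for $n\ge N$. For an interval $I$ of level $N$ with left endpoint $u$, the function $x\mapsto f(u+|I|x)/(B|I|)$ is normalized. So the heights for which $L(y)\cap I$ is infinite have measure at most $3B|I|$. Summing over $I$ gives $|Y|\le3B$. ∎

## 3. A Zygmund function that preserves Lebesgue measure

A *tile of generation $n$* is an interval $[j5^{-n},(j+1)5^{-n}]\subseteq[0,1]$ of heights. For each $n$ we divide $[0,1]$ into finitely many closed intervals, the *cells of generation $n$*, and define a continuous function $\Psi_n$ that maps each cell affinely onto a tile of generation $n$. We say that the cell lies *over* this tile. Its *weight* is $w(J)=5^n|J|$. The construction will maintain the property
$$\sum_{J\text{ over }T}w(J)=1\quad\text{for every tile }T. \tag{3.1}$$

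**Definition 3.1.** The only cell of generation $0$ is $[0,1]$, and $\Psi_0(x)=x$.

Let $T$ be a tile of generation $n$. List the cells over $T$ as $J^1,\dots,J^m$ so that their weights satisfy $w_1\ge\dots\ge w_m$, with ties broken from left to right. We call $J^1$ the *leading* cell, and we call it *heavy* if $w_1>2/3$. Put
$$e_i=\tfrac12w_1w_i^2\quad(2\le i\le m),\qquad e_1=-\sum_{i=2}^me_i .$$

*Exchange.* Starting at the endpoint that $\Psi_n$ maps to the bottom of $T$, divide $J^i$ into five pieces whose lengths are $5^{-n-1}$ times
$$w_i,\qquad w_i+e_i,\qquad w_i-e_i,\qquad w_i,\qquad w_i .$$
Let $\Psi_{n+1}$ map the $r$th piece affinely onto the $r$th fifth of $T$, with the orientation that $\Psi_n$ has on $J^i$.

*Fold.* If $J^1$ is heavy, we change this rule on its fourth piece. We divide that piece into three equal parts and map each part affinely onto the fourth fifth of $T$. The middle part gets the reversed orientation.

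The resulting intervals are the cells of generation $n+1$. Those contained in $J^i$ are its *children*.

By (3.1), $\sum_{i\ge2}w_i^2\le w_1\le1$. Therefore
$$|e_i|\le\tfrac12w_i^2\le\tfrac12w_i\qquad(1\le i\le m). \tag{3.2}$$
Thus the five lengths are positive, and they add up to $|J^i|$. The function $\Psi_{n+1}$ is continuous and agrees with $\Psi_n$ at the endpoints of the cells of generation $n$. Property (3.1) passes to generation $n+1$, because $\sum e_i=0$ and a fold replaces the weight $w_1$ by three weights $w_1/3$.

If $J$ is a cell of generation $n$ over $T$, then $\Psi_k(J)=T$ for all $k\ge n$. Hence $\Psi_n$ converges uniformly to a continuous function $\Psi$, and $\Psi(J)=T$. In this section $s(J)$ is the slope of $\Psi$ on $J$. It equals the slope of $\Psi_n$ on $J$, so
$$|s(J)|=1/w(J)\ge1 .$$
We extend $\Psi_n$, $\Psi$, and the cells to $\mathbb R$, evenly and with period $2$.

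**Lemma 3.2.** *Let $J$ be a cell of generation $n$.*

*(a) Every child $J'$ of $J$ satisfies $|J|/15\le|J'|\le3|J|/10$ and $|s(J')-s(J)|\le6$.*

*(b) If $\tilde J$ is an adjacent cell of generation $n$, then $|s(\tilde J)-s(J)|\le12$ and $|J|/13\le|\tilde J|\le13|J|$.*

*(c) We have $|\Psi-\Psi_n|\le5|J|$ on $J$.*

*Proof.* (a) Let $w=w(J)$, and let $e$ be the corresponding number $e_i$. By (3.2), the weight of a child lies between $w/3$ and $3w/2$, which gives the bounds for its length. By (3.2) again,
$$\frac{2|e|}{3w^2}\le\Bigl|\frac1{w\pm e}-\frac1w\Bigr|\le\frac{2|e|}{w^2}\le1 . \tag{3.3}$$
So an exchange alters the slope by at most $1$. In a fold we have $|s(J)|<3/2$ and the new slopes are $\pm3s(J)$, so the change is less than $6$.

(b) In generation $0$, adjacent slopes differ by $2$. Two children of the same cell have slopes that differ by at most $12$, by (a). The first and last child of a cell have the slope of that cell, so the difference of the slopes at an old endpoint never changes. This proves the first claim by induction. The second follows because $|s|\ge1$ and $|J|=5^{-n}/|s(J)|$.

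(c) By (a), $|\Psi_{n+1}-\Psi_n|\le3|J|$ on $J$. Applying this to all descendants of $J$ gives $|\Psi-\Psi_n|\le3|J|\sum_{k\ge0}(3/10)^k\le5|J|$. ∎

For a cell $J$, let $\delta(J)$ be the largest of the numbers $|s(J')-s(J)|$, where $J'$ is a child of $J$.

**Lemma 3.3.** *In the notation of Definition 3.1, we have $\delta(J^i)\ge w_1/3$ for $i\ge2$. Moreover, $\delta(J^1)\ge4$ if $J^1$ is heavy, and $\delta(J^1)\ge1/(27m)$ otherwise.*

*Proof.* The first claim is the lower bound in (3.3). A heavy cell $J^1$ has a child of slope $-3s(J^1)$, so $\delta(J^1)\ge4$. If $w_1\le2/3$, then (3.3) and the Cauchy–Schwarz inequality give
$$\delta(J^1)\ge\frac1{3w_1}\sum_{i=2}^mw_i^2\ge\frac{(1-w_1)^2}{3m}\ge\frac1{27m}.\qquad∎$$

**Lemma 3.4.** *Let $J_0\supset J_1\supset\cdots$ be cells, where $J_n$ has generation $n$. If $s(J_n)$ is bounded, then $\delta(J_n)$ does not tend to $0$.*

*Proof.* Suppose that $w(J_n)\ge c>0$ for all $n$ and that $\delta(J_n)\to0$. By Lemma 3.3, $\delta(J_n)\ge c/3$ if $J_n$ is not leading, and $\delta(J_n)\ge4$ if $J_n$ is heavy. Hence, for all large $n$, the cell $J_n$ is leading and not heavy. For these $n$, no cell over the tile $\Psi(J_n)$ is folded. The number of cells over $\Psi(J_n)$ is therefore eventually equal to a constant $m$. Then $\delta(J_n)\ge1/(27m)$ for all large $n$, a contradiction. ∎

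*Proof of Theorem 1.1.* (a) Fix $x\in\mathbb R$ and nested cells $J_n\ni x$. For $h>1/13$, inequality (1.1) follows from $0\le\Psi\le1$. Let $0<h\le1/13$, and let $n$ be the largest index with $|J_n|\ge13h$. By Lemma 3.2(a), $|J_n|<195h$.

By Lemma 3.2(b), the cell $J_n$ and its two neighbors cover $[x-h,x+h]$. Their lengths are at most $2535h$, and their slopes are within $12$ of $s(J_n)$. So the second difference of $\Psi_n$ at $x$ with step $h$ has absolute value at most $24h$. Lemma 3.2(c) now gives
$$|\Psi(x+h)+\Psi(x-h)-2\Psi(x)|\le24h+4\cdot5\cdot2535\,h .$$

Suppose that $\Psi'(x)=D$ is finite. Then $\Psi(z)-\Psi(x)-D(z-x)=o(|J_n|)$ uniformly for $z\in J_n$. The children of $J_n$ have length at least $|J_n|/15$, so their slopes and the slope of $J_n$ all tend to $D$. This contradicts Lemma 3.4.

(b) Let $U\subseteq(0,1)$ be an open interval. By (3.1), the cells over the tiles of generation $n$ contained in $U$ have the same total length as these tiles, and $\Psi$ maps them into $U$. Letting $n\to\infty$ gives $\mu_\Psi(U)\ge|U|$. By outer regularity, $\mu_\Psi$ dominates Lebesgue measure on $[0,1]$. Both are probability measures, so they are equal.

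(c) This follows from (a), (b), and Theorem 1.4(b).

(d) Let $J_n(x)$ be the cell of generation $n$ that contains $x$. Then $s(J_n(x))$ is a martingale on $[0,1]$ with increments bounded by $6$. Given $J_n(x)$, the next increment has absolute value $\delta(J_n(x))$ with probability at least $1/15$. By Theorem 2.1(b), $\delta(J_n(x))\to0$ at almost every point at which the martingale converges. By Lemma 3.4, it therefore converges almost nowhere. By Theorem 2.1(a), it changes sign infinitely often almost everywhere. A sign change occurs only in a fold, so for almost every $x$ the cell $J_n(x)$ is heavy for infinitely many $n$.

Let $J$ be a cell of generation $n$, and let $k\ge n$. Let $W_k(J,y)$ be the total weight of the cells of generation $k$ in $J$ that lie over the tile of generation $k$ containing $y$. The children of a cell of weight $w$ have total weight $5w$. Hence $(W_k(J,\cdot))_{k\ge n}$ is a martingale with values in $[0,1]$, and it has a limit $W(J,y)$ for almost every $y$.

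Let $G$ be the set of $x$ such that $\Psi(x)$ is not an endpoint of a tile, all these limits exist at $\Psi(x)$, and $J_k(x)$ is heavy for infinitely many $k$. By (b), $G$ has full measure. For $x\in G$ and every $n$ we have
$$W(J_n(x),\Psi(x))\ge\limsup_{k\to\infty}w(J_k(x))\ge2/3 .$$
Two distinct points of $G$ lie in distinct cells $J$ and $\tilde J$ of some generation. If they had the same image $y$, then $W(J,y)+W(\tilde J,y)\ge4/3$. By (3.1), this sum is at most $1$. ∎

The function $\Psi$ is never very close to an affine function.

**Proposition 3.5.** *There is $c>0$ such that $\beta_\Psi(I)\ge c/\log(2/|I|)$ for every interval $I\subseteq[0,1]$.*

*Proof.* At most $2n+1$ cells lie over a tile of generation $n$. Since $w_1\ge1/m$, Lemma 3.3 gives $\delta(J)\ge1/(27(2n+1))$ for every cell $J$ of generation $n$.

In a nested sequence of cells containing the midpoint of $I$, let $J$ be the first cell with $|J|\le|I|/2$. Then $J\subseteq I$ and $|J|\ge|I|/30$. Its generation satisfies $n\le\log_5(30/|I|)$. If $|\Psi-\alpha|\le\varepsilon$ on $I$ with $\alpha$ affine, then Lemma 3.2(a) gives $\delta(J)\le32\varepsilon/|J|$. Comparing the two bounds for $\delta(J)$ proves the claim. ∎

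**Remark 3.6.** Anderson, Housworth, and Pitt [4] proved that a function $\Phi$ in the disc algebra with boundary values in $\lambda^*$ maps the set of Plessner points of $\Phi'$ to a set of zero length. This also fails in $\Lambda^*$. Regard $\Psi$ as a function on the circle. Conjugation preserves $\Lambda^*$ [18], so $\Psi$ is the real part of the boundary function of some $\Phi$ in the disc algebra with boundary values in $\Lambda^*$. For such $\Phi$, the difference quotients on the circle are bounded at every point where $\Phi'$ is radially bounded. By Lemma 2.3, these points form a null set. By Plessner's theorem [15, Chapter 6], almost every point is then a Plessner point. By Theorem 1.1(b), the image of these points projects onto a set of measure $1$ in the real axis.

## 4. The occupation measure of a homogeneous function

In this section $f$ is homogeneous and normalized, and $I$, $J$, $P$, and $Q$ denote $q$-adic intervals. We write $\mathbb P_I$ and $\mathbb E_I$ for normalized Lebesgue measure on $I$ and the corresponding mean.

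Put $v_n=\int_0^1S_n^2$, and write $v(I)=v_n$ if $I$ has level $n$. These numbers serve as a clock. Martingale increments are orthogonal, so $0\le v_{n+1}-v_n\le1$, and $v_m-v_n$ is the mean of $V_m(I)$ over the intervals of level $n$. Averaging (1.2) over either interval gives
$$C_0^{-1}(v_m-v_n)-1\le V_m(I)\le C_0(v_m-v_n+1). \tag{4.1}$$
Until the proof of Theorem 1.2 we assume that $v_n\to\infty$. We put $b=4\sqrt{C_0}$. The first lemma is the usual John–Nirenberg argument.

**Lemma 4.1.** *Let $I$ have level $n$, let $t\ge1$, and let $m\ge n$ satisfy $v_m-v_n\le t$. Put $X^*=\max_{n\le j\le m}|S_j-S_n|$.*

*(a) For every integer $r\ge0$ we have $\mathbb P_I(X^*\ge rb\sqrt t)\le4^{-r}$.*

*(b) For every $u\ge0$ we have $\mathbb P_I(X^*\ge u)\le4^{t+1}2^{-u/(2b)}$.*

*Proof.* (a) Put $d=\sqrt{8C_0t}$, so that $d+1\le b\sqrt t$. Every $J\subseteq I$ of level at most $m$ satisfies $V_m(J)\le2C_0t$. By Kolmogorov's maximal inequality, the $\mathbb P_J$-probability that the slopes move a distance at least $d$ from $s(J)$ by level $m$ is at most $1/4$. At the first level where this happens, the distance is at most $d+1$. If $X^*\ge rb\sqrt t$, then $r$ such moves occur in succession, and this has probability at most $4^{-r}$.

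(b) Divide the steps from level $n$ to level $m$ into at most $t+1$ consecutive blocks, in each of which $v$ increases by at most $2$. Let $X_i^*$ be the maximal displacement within the $i$th block. By (a) with $t=2$, the conditional mean of $2^{X_i^*/(2b)}$, given the interval at the start of the block, is at most $\sum_{r\ge0}2^{r+1}4^{-r}=4$. Since $X^*\le\sum_iX_i^*$, we obtain $\mathbb E_I2^{X^*/(2b)}\le4^{t+1}$. Markov's inequality gives the claim. ∎

**Lemma 4.2.** *There is $p\in(0,1)$ with the following property. For every $R\ge1$ there is a number $t_R$ such that, for every $I$ of level $n$, some $m>n$ with $v_m-v_n\le t_R$ satisfies*
$$\mathbb P_I(S_m-S_n\ge R)\ge p\quad\text{and}\quad\mathbb P_I(S_m-S_n\le-R)\ge p .$$
*Consequently $f$ is differentiable almost nowhere, and $|E|=1$.*

*Proof.* Let $t\ge4C_0$, choose $m$ with $t-1\le v_m-v_n\le t$, and put $X=S_m-S_n$. Then $\mathbb E_IX=0$, and (4.1) gives $t/(2C_0)\le\mathbb E_IX^2\le2C_0t$. By Lemma 4.1(a), $\mathbb E_IX^4\le Ct^2$, where $C$ depends only on $C_0$.

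Hölder's inequality $\mathbb E_IX^2\le(\mathbb E_I|X|)^{2/3}(\mathbb E_IX^4)^{1/3}$ shows that $\mathbb E_I|X|\ge4c\sqrt t$, where $c>0$ depends only on $C_0$. Hence
$$2c\sqrt t\le\mathbb E_IX^+\le c\sqrt t+\bigl(2C_0t\;\mathbb P_I(X\ge c\sqrt t)\bigr)^{1/2}.$$
So $\mathbb P_I(X\ge c\sqrt t)\ge p$ with $p=c^2/(2C_0)$, and the same holds for $-X$. It remains to take $t=t_R$ so large that $c\sqrt t\ge R$.

Suppose that $(S_n)$ converges on a set of positive measure. Then there are $N$ and a set $A$ of positive measure on which $|S_m-S_n|<1$ for all $m,n\ge N$. Some interval $I$ of level at least $N$ has $\mathbb P_I(A)>1-p$, which contradicts the case $R=1$. So $(S_n)$ diverges almost everywhere, and $f$ is differentiable almost nowhere. By Theorem 2.1(a), the slopes change sign infinitely often almost everywhere, and this gives $|E|=1$. ∎

**Definition 4.3.** An interval $P$ is a *crossing* if it has a child $P'$ with $s(P)s(P')\le0$. For each crossing we fix one such child $P'$.

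Every crossing is flat. Suppose that $|s(Q)|\le R$. By Lemma 4.2, the slopes reach or pass $0$ on a part of $Q$ of measure at least $p|Q|$ while the clock advances by at most $t_R$. Taking maximal intervals, we obtain
$$\begin{gathered}\text{nonoverlapping crossings }P\subseteq Q\text{ with }v(P)-v(Q)\le t_R\\ \text{whose total length is at least }p|Q|.\end{gathered} \tag{4.2}$$

The next lemma finds a fold in a crossing $P$, unless $f$ is almost constant on $P'$.

**Lemma 4.4.** *Let $M\ge1$, and let $\ell\ge1$ be an integer with $(\ell+3)q^{-\ell}<1/(8qM)$. If $P$ is a crossing and $|f(P')|>|P'|/(2M)$, then there is an interval $Q\subset P$ with*
$$|Q|=q^{-\ell}|P|,\qquad|s(Q)|\le\ell+1,\qquad f(Q)\subseteq f(P\setminus Q).$$

*Proof.* Write $P=[x_0,x_1]$ and $P'=[x_0',x_1']$. Replacing $f$ by $-f$ if necessary, we may assume that $f(x_0)\le f(x_1)$ and $f(x_0')\ge f(x_1')$. Then
$$\bigl(f(x_0')-\min_{P'}f\bigr)+\bigl(\max_{P'}f-f(x_1')\bigr)\ge|f(P')| .$$
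So there are points $u<u'$ in $P'$ with $f(u)-f(u')\ge|P|/(4qM)$.

Choose $z\in(u,u')$ with $f(z)=(f(u)+f(u'))/2$, and let $Q\subset P$ be an interval of length $q^{-\ell}|P|$ that contains $z$. Then $|s(Q)|\le\ell+1$, and (2.1) gives $|f(Q)|<|P|/(8qM)$. Hence $f(Q)\subset(f(u'),f(u))$, and therefore $Q\subset(u,u')$.

Let $y\in f(Q)$. If $y\ge f(x_0)$, then $f$ takes the value $y$ on $[x_0,u]$. Otherwise $y<f(x_1)$, and $f$ takes the value $y$ on $[u',x_1]$. ∎

**Lemma 4.5.** *Let $\sigma\ge1$, $|s(J)|\le\sigma$, and $z\in J$. Then*
$$\bigl|\{x\in J:|f(x)-f(z)|\le|J|\}\bigr|\ge\frac{|J|}{8q\sigma}.$$

*Proof.* Choose $r$ with $8\sigma\le q^r<8q\sigma$, and let $J'\subseteq J$ be an interval of length $q^{-r}|J|$ that contains $z$. Since $q^r\ge8$, we have $r+2\le\frac78q^r$. By (2.1), $|f(J')|\le(\sigma+r+2)q^{-r}|J|\le|J|$. ∎

**Proposition 4.6.** *If $v_n\to\infty$, then $\mu_f$ is singular.*

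*Proof.* Suppose not. Then some Borel set $H_0$ with $\mu_f(H_0)>0$ carries none of the singular part of $\mu_f$ and satisfies $\mu_f'\le M$ on $H_0$ for some $M\ge1$. The set $F=f^{-1}(H_0)$ has positive measure, and
$$|F\cap f^{-1}(H)|\le M|H|\quad\text{for every Borel set }H. \tag{4.3}$$

Choose $\ell$ as in Lemma 4.4, and put
$$R=\ell+1,\qquad\theta=t_R+\ell,\qquad\rho=\tfrac12pq^{-\ell}.$$
Next choose $K\ge1$ so large that
$$(Kt+3)\,4^{\theta t+1}\,2^{-(Kt-1)/(2b)}\le\frac1{4M}\Bigl(\frac\rho2\Bigr)^t\quad\text{for all integers }t\ge1 . \tag{4.4}$$
This holds as soon as $64M(K+3)4^\theta2^{-K/(2b)}\le\rho/2$. Then choose $k$ and $\gamma$ by
$$\sum_{t=1}^k\frac1t\ge128qKM,\qquad\gamma=\frac{p\rho^k}{16q}. \tag{4.5}$$
Since $|E|=1$, some density point of $F$ lies in $E$. Hence there is a flat interval $I$ with
$$|I\setminus F|\le\gamma|I| . \tag{4.6}$$

*Step 1: successive folds.* We define families $\mathcal P_j$ and $\mathcal Q_j$ of nonoverlapping intervals for $1\le j\le k$, starting with $\mathcal Q_0=\{I\}$. Every member $Q$ of $\mathcal Q_j$ will satisfy $|s(Q)|\le R$.

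In each member of $\mathcal Q_{j-1}$ take the crossings given by (4.2), and discard those with $|f(P')|\le|P'|/(2M)$. The remaining crossings form $\mathcal P_j$. Lemma 4.4 gives one interval $Q$ in each of them, and these intervals form $\mathcal Q_j$. Let $G_j$ be the union of the members of $\mathcal Q_j$.

For a discarded crossing, (4.3) gives $|P'\cap F|\le|P'|/2$, so $|P|\le2q|P'\setminus F|$. By (4.6), the crossings discarded at one stage have total length at most $2q\gamma|I|$. Thus
$$|G_j|\ge q^{-\ell}\bigl(p|G_{j-1}|-2q\gamma|I|\bigr).$$
By the choice of $\gamma$ and induction,
$$|G_j|\ge\rho|G_{j-1}|\ge\rho^j|I|\qquad(1\le j\le k). \tag{4.7}$$

Each $Q_k\in\mathcal Q_k$ lies in a chain
$$Q_k\subset P_k\subseteq Q_{k-1}\subset\dots\subseteq Q_1\subset P_1\subseteq Q_0=I$$
with $P_j\in\mathcal P_j$ and $Q_j\in\mathcal Q_j$. Since $v(Q_j)-v(Q_{j-1})\le\theta$, we have
$$v(Q_k)-v(P_j)\le\theta(k-j+1). \tag{4.8}$$

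*Step 2: the heights of steep branches.* Let $P\in\mathcal P_j$ and $t=k-j+1$. Call $J\subseteq P$ *steep for $P$* if $v(J)-v(P)\le\theta t$ and $|s(J)|>Kt$. Let $Z_P$ be the union of the sets $f(J)$ over these intervals.

Since $P$ is flat, a maximal steep interval satisfies $|s(J)|\le Kt+1$ and $|s(J)-s(P)|\ge Kt-1$. We bound the total length of these intervals by Lemma 4.1(b), with $\theta t$ in place of $t$. Then (2.1) and (4.4) give
$$|Z_P|\le\frac1{4M}\Bigl(\frac\rho2\Bigr)^t|P| .$$
By (4.7), the members of $\mathcal P_j$ have total length at most $|G_{j-1}|\le\rho^{-t}|G_k|$. So the union $Z$ of all the sets $Z_P$ satisfies
$$|Z|\le\frac{|G_k|}{4M}\sum_{t=1}^k2^{-t}\le\frac{|G_k|}{4M}.$$
By (4.3), (4.6), and (4.7),
$$|G_k\cap f^{-1}(Z)|\le\tfrac14|G_k|+\gamma|I|\le\tfrac12|G_k| .$$
We can therefore choose a compact set $A\subseteq G_k\setminus f^{-1}(Z)$ with $|A|\ge\rho^k|I|/4$.

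*Step 3: the harmonic series.* Let $x\in A$ and $y=f(x)$. Take a chain as in Step 1 with $x\in Q_k$. Put $h=|Q_k|$ and $B_x=(y-2h,y+2h)$.

For each $j$, Lemma 4.4 gives a point $z_j\in P_j\setminus Q_j$ with $f(z_j)=y$. Let $J_j\subseteq P_j$ be a $q$-adic interval of length $h$ that contains $z_j$. It does not overlap $Q_j$, and $J_i\subseteq Q_j$ for $i>j$. So $J_1,\dots,J_k$ do not overlap.

Since $y\notin Z$, the interval $J_j$ is not steep for $P_j$. By (4.8), this means that $|s(J_j)|\le K(k-j+1)$. Lemma 4.5 and (4.5) now give
$$|I\cap f^{-1}(B_x)|\ge\sum_{t=1}^k\frac h{8qKt}\ge16Mh=4M|B_x| . \tag{4.9}$$

*Step 4: the contradiction.* Cover the compact set $f(A)$ by a minimal finite family of the intervals $B_x$, and let $H$ be its union. No point lies in more than two members of the family. By (4.9), the number $\nu=|I\cap f^{-1}(H)|$ is at least $2M|H|$. By (4.3) and (4.6),
$$\nu\le M|H|+\gamma|I|\le\tfrac12\nu+\gamma|I| .$$
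Hence $\nu\le2\gamma|I|<\rho^k|I|/4$. This is impossible, because $A\subseteq I\cap f^{-1}(H)$. ∎

*Proof of Theorem 1.2.* Multiplication by a constant preserves homogeneity, so we may assume that $f$ is normalized.

If $(v_n)$ is bounded, then $S_n=f_n'$ converges in $L^2$, and (i) holds. By Banach's theorem [16, Theorem IX.6.4], $\int\#L(y)\,dy$ equals the total variation of $f$. So almost every level set is finite.

If $v_n\to\infty$, then $f$ is differentiable almost nowhere by Lemma 4.2, and $\mu_f$ is singular by Proposition 4.6. By Theorem 1.4, $L(y)$ is finite for almost every $y$, and $L(f(x))$ is infinite for almost every $x$. ∎

## 5. Lacunary series, Delange series, and uniformly rough functions

*Proof of Corollary 1.3.* In each case we check that $f\in\Lambda_q^*$, and we find a constant $C$ and numbers $\sigma_{n,m}\ge0$ such that
$$C^{-1}\sigma_{n,m}-C\le V_m(I)^{1/2}\le C\sigma_{n,m}+C \tag{5.1}$$
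for all $I$ of level $n\le m$. Adding $g$ changes $S_m-S_n$ by at most twice the Lipschitz constant of $g$. So $f+g$ also lies in $\Lambda_q^*$ and satisfies (5.1), with a larger constant. Thus $f+g$ is homogeneous. If $\sigma_{0,m}\to\infty$, then its slopes are unbounded in $L^2$, and case (ii) of Theorem 1.2 holds. The corollary therefore follows from the values of $\sigma_{n,m}$ found below.

(a) Let $\kappa=\inf_k\omega_{k+1}/\omega_k$, and put $u_k(x)=-\sin(\omega_kx+\varphi_k)$. On an interval of length $h$ that contains $x$, the slope of the $k$th term of $f$ is $a_ku_k(x)+O(\omega_kh)$, and it is also $O(1/(\omega_kh))$. Summing two geometric series gives, uniformly in $n$ and $x$,
$$S_n(x)=\sum_{\omega_k<q^n}a_ku_k(x)+O(1).$$
Each interval $[q^n,q^{n+1})$ contains a bounded number of frequencies, so $f\in\Lambda_q^*$.

Let $I$ have level $n$, and let $q^n\le\omega_j\le\omega_k$. The mean of $u_ju_k$ over $I$ is $\frac12+O(q^n/\omega_k)$ if $j=k$. It is $O(q^n/\omega_k)$ if $j<k$, because $\omega_k-\omega_j\ge(1-1/\kappa)\omega_k$. These errors add up to $O(\sum_{i\ge1}i\kappa^{1-i})=O(1)$. Hence (5.1) holds with
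$$\sigma_{n,m}^2=\sum_{q^n\le\omega_k<q^m}a_k^2 .$$

(b) Let $\xi_1,\xi_2,\dots$ be the base $q$ digits of $x$. Then $S_{n+1}-S_n=a_n(q-1-2\xi_{n+1})$, so $f\in\Lambda_q^*$. The digits are independent and uniformly distributed, so $V_m(I)=\frac{q^2-1}3\sum_{n\le k<m}a_k^2$. Hence (5.1) holds with $\sigma_{n,m}^2=\sum_{n\le k<m}a_k^2$.

(c) We may assume that $f$ is normalized and that $\beta_f(I)\ge c>0$ for all $I$. Choose $r\ge1$ with $q^{-r}\le c/2$. If $I$ has level $n$, then $\sup_I|f-f_n|\ge c|I|$, and (2.1) gives
$$\tfrac12c|I|\le\sup_I|f_{n+r}-f_n|\le\int_I|S_{n+r}-S_n|\le|I|\,V_{n+r}(I)^{1/2}.$$
By orthogonality of the increments, $\frac14c^2\lfloor(m-n)/r\rfloor\le V_m(I)\le m-n$. Hence (5.1) holds with $\sigma_{n,m}^2=m-n$. ∎

## 6. Concluding remarks

Theorems 1.1 and 1.4 locate exactly the order of the second differences at which the behavior of level sets changes. If the second differences are $o(h)$, then almost every level set is finite, and a function that is differentiable almost nowhere has a singular occupation measure. If they are only $O(h)$, both statements can fail. By Theorem 1.2, they can fail only if the variance of the slopes is not comparable from place to place. Three questions remain open.

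First, suppose that $f\in\Lambda^*$ satisfies $\beta_f(I)\ge\varepsilon(|I|)$ for all intervals $I$. A positive constant $\varepsilon$ forces singularity, by Corollary 1.3(c). The function $\varepsilon(h)=c/\log(2/h)$ does not, by Proposition 3.5. We do not know where the threshold lies between these two.

Second, for the Delange functions the level set through almost every point is uncountable [17, Theorem 1.5(b)]. That proof uses the symmetry of the function. In case (ii) of Theorem 1.2 we have shown only that this level set is infinite, and we do not know whether it must be uncountable.

Third, Proposition 4.6 is proved by a density argument and gives no rate. For a homogeneous function, the measure of the set of heights with $\#L(y)\ge r$ tends to $0$ as $r\to\infty$. We do not know how fast it does so for the lacunary series of Corollary 1.3(a).

## References

1. P. C. Allaart, *Level sets of signed Takagi functions*, Acta Math. Hungar. **141** (2013), 339–352.
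2. P. C. Allaart, *On the level sets of the Takagi–van der Waerden functions*, J. Math. Anal. Appl. **419** (2014), 1168–1180.
3. P. C. Allaart and K. Kawamura, *The Takagi function: a survey*, Real Anal. Exchange **37** (2011/12), 1–54.
4. J. M. Anderson, E. A. Housworth, and L. D. Pitt, *The spectral theory of multiplication operators and recurrence properties for nondifferentiable functions in the Zygmund class $\Lambda_a^*$*, Mathematika **39** (1992), 136–151.
5. J. M. Anderson and L. D. Pitt, *Probabilistic behaviour of functions in the Zygmund spaces $\Lambda^*$ and $\lambda^*$*, Proc. London Math. Soc. (3) **59** (1989), 558–592.
6. J. Bobok, J. Činč, P. Oprocha, and S. Troubetzkoy, *On Lebesgue measure preserving Besicovitch functions*, arXiv:2602.19800.
7. J. Bobok and S. Troubetzkoy, *Typical properties of interval maps preserving the Lebesgue measure*, Nonlinearity **33** (2020), 6461–6501.
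8. Z. Buczolich, *Irregular 1-sets on the graphs of continuous functions*, Acta Math. Hungar. **121** (2008), 371–393.
9. Z. Buczolich, *Occupation measure and level sets of the Weierstrass–Cellerier function*, in Recent Developments in Fractals and Related Fields, Birkhäuser, 2010.
10. Z. Buczolich, *Purely unrectifiable sets, fractal percolation and graphs of functions*, arXiv:2606.15745.
11. R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.
12. D. Geman and J. Horowitz, *Occupation densities*, Ann. Probab. **8** (1980), 1–67.
13. J.-P. Kahane, *Trois notes sur les ensembles parfaits linéaires*, Enseign. Math. (2) **15** (1969), 185–192.
14. J. C. Lagarias and Z. Maddock, *Level sets of the Takagi function: local level sets*, Monatsh. Math. **166** (2012), 201–238.
15. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
16. S. Saks, *Theory of the Integral*, 2nd ed., Warsaw, 1937.
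17. C. Zhu, *Infinite derivatives and local extrema of the Delange function of every base*, arXiv:2610.21265.
18. A. Zygmund, *Smooth functions*, Duke Math. J. **12** (1945), 47–76.
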